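\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Mat{\mathop{\rm Mat}\nolimits}
\def\sn{\mathop{\rm sn}\nolimits}
\def\cn{\mathop{\rm cn}\nolimits}
\def\dn{\mathop{\rm dn}\nolimits}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Integrable quad-equations in Grassmannians\\
and the noncommutative equation $Q_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We construct a 3D consistent quad-equation in the Grassmannian
$\G^{2r+1}_r$ which depends on a matrix parameter. Adler's elliptic
equation $Q_4$ and its degenerations $Q_3$, $Q_2$ are its restrictions to
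the lines of a regulus. This gives noncommutative versions of these
equations with $2\times2$ matrix coefficients, and we prove that versions
with scalar coefficients do not exist. We also show that for
$1\le r\le d-2$ every equation in $\G^d_r$ which is projective in each
argument is the planarity condition of Grassmannian Q-nets. It follows
that for $r\ge1$ our system is the only consistent one of type Q.
\end{abstract}

\section{Introduction}\label{s:intro}

The basic two-dimensional systems of discrete differential geometry are
quad-equations, that is, relations $Q(x,x_1,x_2,x_{12})=0$ between the
fields at the vertices of a square. Equations on the six faces of a cube
are called 3D consistent, or integrable, if the three ways of computing
$x_{123}$ from generic $x,x_1,x_2,x_3$ give the same result. For complex
fields and multi-affine $Q$ such systems were classified by V.~Adler,
A.~Bobenko and Yu.~Suris \cite{ABS03,ABS09}. In the nondegenerate case
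(type Q) the list consists of Adler's elliptic equation $Q_4$
\cite{Adler} and its degenerations $Q_3$, $Q_2$, $Q_1$.

In dimension three, the same authors showed that points can be replaced by
$r$-planes \cite{ABSG}. Their Grassmannian Q-nets, in which the four
$r$-planes of each square lie in a $(3r+2)$-plane, are consistent and obey
the noncommutative Darboux system. In dimension two the passage to higher
rank has been made in separate cases, for instance:
\begin{itemize}
\item the Hirota equation and the cross-ratio equation $Q_1|_{\delta=0}$
are consistent over any associative algebra \cite{BS02};
\item the lattice KdV equation has a version with operator fields
\cite{FNC};
\item noncommutative versions of $Q_1|_{\delta=1}$ and $Q_3|_{\delta=0}$
were found by V.~Adler and V.~Sokolov, see \cite[Section 8]{ABS09};
\item elliptic systems of higher rank with commuting components were
derived from Lax pairs in \cite{DNY}.
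\end{itemize}
The classification of noncommutative equations was proposed in
\cite{BS02}. In \cite[Section 8]{ABS09} it was asked whether $Q_2$,
$Q_3|_{\delta=1}$ and $Q_4$ have noncommutative analogs, that is,
consistent equations which can be made linear in each of the four fields.

In this paper we answer this question and solve the classification problem
for type Q. The answer depends on the coefficients which are admitted. With
scalar coefficients the three analogs do not exist, because the
biquadratics of these equations are irreducible. These biquadratics are,
however, determinants of $2\times2$ matrices with bi-affine entries, and
with $2\times2$ matrix coefficients all three analogs exist. Together with
the known noncommutative equations of type Q, they are cases of one system
$Q_S$ with a matrix parameter $S$. As a by-product, generic solutions of
$Q_4$ are given by eigenfunctions of the $2\times2$ matrix lattice KdV
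equation.

The classification rests on two converses to the construction of
\cite{ABSG}, valid for any number of fields. An equation is a planarity
condition for $r$-planes if it is projective in each argument on a
Grassmannian other than a projective space, or if it has scalar
coefficients and can be solved for each field in the free skew field.
Neither statement assumes consistency. We do not classify the consistent
systems of degenerate type.

Our main results are Theorems \ref{th:cons} and \ref{th:Q4} on the
noncommutative equation $Q_4$, Theorems \ref{th:mob} and \ref{th:class} on
the classification, and Theorem \ref{th:nogo} on scalar coefficients.

\section{Multidimensional consistency of the system $Q_S$}\label{s:def}

We work over $\C$ and put $\rho=r+1$. The Grassmannian $\G^d_r$ consists of
the $r$-planes in $\P^d$. A {\em basis} of an $r$-plane is a
$\rho\times(d+1)$ matrix whose rows span it. Projective maps act on the
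right. A generic plane has a unique basis $(x,I)$, and $x$ is its affine
coordinate. Subscripts of fields denote shifts on $\Z^N$, and subscripts of
coefficients denote directions.

\begin{definition}\label{def:QS}{\bf (System $Q_S$)}
Let $G_1,\dots,G_N$ be commuting invertible $2\rho\times2\rho$ matrices
such that $G_i^2=S-\lambda_i$, with one matrix $S$ and distinct numbers
$\lambda_i$. A net $X:\Z^N\to\G^{2r+1}_r$ solves the system $Q_S$ if the
planes $X,X_i,X_j,X_{ij}$ of every elementary square have bases, depending
on the square, such that
\begin{equation}\label{QS}
 \chi_i=\chi G_i+\chi_{ij}G_j,\qquad \chi_j=\chi G_j+\chi_{ij}G_i.
\end{equation}
\end{definition}

Any $S$ can occur, since $S-\lambda_i$, if invertible, has a square root
which is a polynomial in $S$. Relations \eqref{QS} are equivalent to
\begin{equation}\label{QSinv}
 (\lambda_j-\lambda_i)\chi=\chi_iG_i-\chi_jG_j,\qquad
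 (\lambda_j-\lambda_i)\chi_{ij}=\chi_jG_i-\chi_iG_j,
\end{equation}
so the equation has the symmetries of the square. Put
\[
 B_i(x,y)=(x,I)\,G_i\begin{pmatrix}I\\-y\end{pmatrix}.
\]
Take $\chi_{ij}=(x_{ij},I)$ and $\chi=g\,(x,I)$. The first relation in
\eqref{QS} then reads $gB_i(x,x_i)+B_j(x_{ij},x_i)=0$, and the second one
is similar. Elimination of $g$ gives the affine form of the system:
\begin{equation}\label{aff}
 B_j(x_{ij},x_i)\,B_i(x,x_i)^{-1}=B_i(x_{ij},x_j)\,B_j(x,x_j)^{-1}.
\end{equation}
This is a linear equation $x_{ij}p=q$. By symmetry it can be made linear in
any other field.

\begin{example}\label{ex:1}
For $B_i=\alpha_i^{-1/2}(x-y-\delta\alpha_i)$ we obtain the noncommutative
equation $Q_1$ of \cite{BS02,ABS09}:
\[
 \alpha_i(x_{ij}-x_i-\delta\alpha_j)(x-x_i-\delta\alpha_i)^{-1}
 =\alpha_j(x_{ij}-x_j-\delta\alpha_i)(x-x_j-\delta\alpha_j)^{-1}.
\]
\end{example}
\begin{example}\label{ex:2}
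For $B_i=(1-\alpha_i^2)^{-1/2}(\alpha_ix-y)$ we obtain the noncommutative
equation $Q_3|_{\delta=0}$ of \cite{ABS09}:
\[
 (1-\alpha_i^2)(\alpha_jx_{ij}-x_i)(\alpha_ix-x_i)^{-1}
 =(1-\alpha_j^2)(\alpha_ix_{ij}-x_j)(\alpha_jx-x_j)^{-1}.
\]
\end{example}

\begin{theorem}\label{th:2D}{\bf ($Q_S$ is a discrete 2D system)}
Any three generic planes of a square determine the fourth one, which
depends on each of them by a projective transformation.
\end{theorem}
\begin{proof}
Pass to the planes $Y(n)=X(n)G_1^{n_1}\cdots G_N^{n_N}$. For their bases,
\eqref{QS} becomes $\psi_i=\psi(S-\lambda_i)+\psi_{ij}$,
$\psi_j=\psi(S-\lambda_j)+\psi_{ij}$. After a rescaling of $\psi$ this is
\begin{equation}\label{nf}
 \psi_j=\psi_i+\psi,\qquad \psi_{ij}=\psi_i+\psi A,
\end{equation}
where $A=(S-\lambda_i)/(\lambda_j-\lambda_i)$. A basis of $Y_j$ splits
uniquely into its components in $Y$ and $Y_i$. Hence
\begin{equation}\label{L}
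 Y_{ij}=Y_jL,\qquad
 L=\begin{pmatrix}\psi\\ \psi_i\end{pmatrix}^{-1}
   \begin{pmatrix}\psi A\\ \psi_i\end{pmatrix},
\end{equation}
and $L$ depends only on the planes $Y,Y_i$. Since $A$ and $A-I$ are
invertible, \eqref{nf} expresses any two bases through the other two with
invertible coefficients. So the argument applies to any order of the
vertices.
\end{proof}

\begin{theorem}\label{th:cons}{\bf (Consistency of $Q_S$)}
The system $Q_S$ is 3D consistent.
\end{theorem}
\begin{proof}
Fix a basis $\psi$ of $Y$ and a basis $\phi$ of a complementary plane.
Generic planes $Y_i$ have bases $\psi_i=\phi+u_i\psi$. Apply \eqref{nf}
with $(u_j-u_i)\psi$ in place of $\psi$. We find that $Y_{ij}$ has the
basis
\begin{equation}\label{psiij}
 \psi_{ij}=\psi(S-\lambda_i)+v_{ij}\psi_i=\psi(S-\lambda_j)+v_{ij}\psi_j,
 \qquad v_{ij}=(\lambda_j-\lambda_i)(u_j-u_i)^{-1}.
\end{equation}
Let $\{i,j,l\}=\{1,2,3\}$. Since
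$\psi_{il}-\psi_{ij}=(v_{il}-v_{ij})\psi_i$, the same formula on the face
$(Y_i,Y_{ij},Y_{il},Y_{123})$ gives a basis of $Y_{123}$:
\[
 \Psi=\psi_i(S-\lambda_j)+w\psi_{ij}=\psi_i(S-\lambda_l)+w\psi_{il},
 \qquad w=(\lambda_l-\lambda_j)(v_{il}-v_{ij})^{-1}.
\]
Thus $\Psi=\phi S+m_1\psi S+m_2\phi+m_3\psi$, where $m_1,m_2,m_3$ depend
only on the $u_s$ and $\lambda_s$.

These formulas are identities in $\phi,\psi,S$, so we may substitute
$\psi=I$, $\phi=-u_s$, $S=\lambda_s$. Then $\psi_s=0$ and $\psi_{st}=0$ for
$t\ne s$, whence $\Psi=0$. Therefore
\[
 \lambda_sm_1-m_2u_s+m_3=\lambda_su_s,\qquad s=1,2,3.
\]
This linear system does not depend on $i$. For generic $u_s$ it has a
unique solution, and all inverses above exist. To see this, take distinct
scalars $u_s$ such that the points $(\lambda_s,u_s)$ are not collinear.
Hence $\Psi$ does not depend on $i$.
\end{proof}

This proof works over any associative algebra, as long as the required
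inverses exist. It follows the usual proof of the permutability of Darboux
transformations. Indeed, \eqref{psiij} is the linear problem of the matrix
lattice KdV equation, with $S$ in place of the spectral parameter.

\begin{theorem}\label{th:kdv}{\bf (Relation to the matrix KdV equation)}
For a generic solution of $Q_S$ on $\Z^2$ there are bases $\psi(n)$ of the
planes $Y(n)$ and a function $u:\Z^2\to\Mat(\rho,\rho)$ such that
\begin{gather*}
 \psi_2-\psi_1=(u_2-u_1)\psi,\qquad
 \psi_{12}=\psi(S-\lambda_1)+(u_{12}-u)\psi_1,\\
 (u_{12}-u)(u_2-u_1)=(\lambda_2-\lambda_1)I.
\end{gather*}
\end{theorem}
\begin{proof}
By \eqref{psiij}, any bases $\psi,\psi_1$ on a square extend uniquely to
bases $\psi_2,\psi_{12}$ with
\[
 \psi_2-\psi_1=w\psi,\quad \psi_{12}-\psi(S-\lambda_i)=v\psi_i,\quad
 \psi_2(S-\lambda_1)-\psi_1(S-\lambda_2)=w\psi_{12},
\]
where $i=1,2$ and $vw=(\lambda_2-\lambda_1)I$. Here $\psi_2$ depends only
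on $\psi_1$, and $\psi_{12}$ only on $\psi$. This defines a transport of
bases along the diagonals. On the four diagonals around a vertex with the
plane $Y$, the rule says that $\psi_1$, $\psi_2$, $\psi_{-1}(S-\lambda_1)$,
$\psi_{-2}(S-\lambda_2)$ are congruent modulo $Y$ (negative subscripts
denote backward shifts). So the transport closes up, and the bases can be
chosen on all of $\Z^2$. The successive differences of these four matrices
add up to zero. Hence the factors $w$ and $v$ are the increments $u_2-u_1$
and $u_{12}-u$ of a function $u$.
\end{proof}

\section{Reduction to a regulus: noncommutative $Q_4$}\label{s:Q4}

\begin{lemma}\label{l:iso}{\bf (Isotropic planes)}
Suppose that $G_iJ=JG_i^T$ for all $i$. If three planes of a square of
$Q_S$ are isotropic for the bilinear form $J$, then so is the fourth one.
\end{lemma}
\begin{proof}
By \eqref{QS},
$\chi_iJ\chi_i^T-\chi_jJ\chi_j^T
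=(\lambda_j-\lambda_i)(\chi J\chi^T-\chi_{ij}J\chi_{ij}^T)$.
\end{proof}

Thus $Q_S$ has reductions to orthogonal and Lagrangian Grassmannians. Let
$r=1$, and let $J$ be the matrix of the quadric $z_1z_4=z_2z_3$. One of its
two reguli consists of the lines with scalar affine coordinate $xI$,
$x\in\P^1$. We show that the reduction to this regulus gives the rest of
the list Q.

We use the Jacobi form \cite{Hiet} of $Q_4$, with $k^2\ne1$ and
$(x,u,v,y)=(x,x_1,x_2,x_{12})$:
\begin{multline}\label{Q4}
 Q_{\alpha,\beta}=\sn\alpha\,(xu+vy)-\sn\beta\,(xv+uy)
 -\sn(\alpha-\beta)(xy+uv)\\
 +\sn\alpha\sn\beta\sn(\alpha-\beta)(1+k^2xuvy).
\end{multline}
For $k=0$ this is $Q_3$ with $\delta\ne0$. The polynomial of $Q_2$ is
\begin{multline}\label{Q2}
 Q_{\alpha,\beta}=\alpha(x-v)(u-y)-\beta(x-u)(v-y)\\
 +\alpha\beta(\alpha-\beta)(x+u+v+y-\alpha^2+\alpha\beta-\beta^2).
\end{multline}
The {\em biquadratic} of the edge $(x,u)$ is
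$\partial_vQ\,\partial_yQ-Q\,\partial_v\partial_yQ$. As in \cite{ABS03}, it
equals $\kappa H_\alpha$ on the edges $(x,u)$, $(v,y)$ and
$-\kappa H_\beta$ on the edges $(x,v)$, $(u,y)$. Here
$\kappa=\sn\alpha\sn\beta\sn(\alpha-\beta)$ for \eqref{Q4},
$\kappa=\alpha\beta(\alpha-\beta)$ for \eqref{Q2}, and respectively
\begin{align}
 H_\alpha(x,u)&=\bigl(x^2+u^2-2\cn\alpha\dn\alpha\;xu
   -\sn^2\alpha\,(1+k^2x^2u^2)\bigr)/\sn\alpha,\label{H4}\\
 H_\alpha(x,u)&=\bigl((x-u)^2-2\alpha^2(x+u)+\alpha^4\bigr)/\alpha.
   \label{H2}
\end{align}
On $Q=0$ the product of the biquadratics of two opposite edges is the
product of the four partial derivatives of $Q$. Since
$H_{-\beta}=-H_\beta$, a comparison of degrees gives, for generic
parameters,
\begin{equation}\label{HH}
 H_\alpha(x,u)H_\alpha(v,y)-H_\beta(x,v)H_\beta(u,y)
 ={\rm const}\cdot Q_{\alpha,\beta}\,Q_{\alpha,-\beta},
 \qquad {\rm const}\ne0.
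\end{equation}

For \eqref{Q4} fix a generic $\gamma$, put $a=\sn(\gamma-\alpha)$,
$b=\sn\gamma$, $c=\sn\alpha$, and define
\begin{equation}\label{G4}
 G(\alpha)=\frac1{\sqrt{ac}}\begin{pmatrix}
  a&0&0&c\\ 0&b&k^2abc&0\\ 0&abc&b&0\\ c&0&0&a\end{pmatrix}.
\end{equation}
This is a matrix of the eight-vertex model, whose relation to symmetric
biquadratics is due to Baxter \cite{Baxter}. For \eqref{Q2} define
\begin{equation}\label{G2}
 G(\alpha)=\frac1{\sqrt\alpha}\begin{pmatrix}
  1&2\alpha&0&0\\ 0&1&0&0\\ \alpha^2&-2\alpha^3&1&-2\alpha\\
  \alpha&-\alpha^2&0&1\end{pmatrix}.
\end{equation}

\begin{theorem}\label{th:Q4}{\bf (Noncommutative $Q_2$, $Q_3$ and $Q_4$)}
For generic $\alpha_i$, the matrices $G_i=G(\alpha_i)$ from \eqref{G4},
resp.\ \eqref{G2}, satisfy Definition \ref{def:QS}. Thus \eqref{aff} is a
3D consistent equation for $2\times2$ matrices. If $x,x_1,x_2$ are generic
scalar matrices, then $x_{12}$ is scalar as well, and
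$Q_{\alpha_1,\alpha_2}(x,x_1,x_2,x_{12})=0$ with the polynomial \eqref{Q4},
resp.\ \eqref{Q2}.
\end{theorem}

The same formulas define consistent equations for $2\times2$ matrices over
any associative algebra.

\begin{proof}
In both cases $G(\alpha)J$ is symmetric, by inspection.

The matrices \eqref{G4} split into two $2\times2$ blocks and commute. The
off-diagonal entries $2$, $2k^2b^2$, $2b^2$, $2$ of $G(\alpha)^2$ do not
depend on $\alpha$. The addition theorem
$H_\alpha(\sn t,\sn(t+\alpha))=0$ gives
\begin{gather*}
 a^2+c^2-b^2(1+k^2a^2c^2)=-2ac\cn\gamma\dn\gamma,\\
 a^2+b^2-c^2(1+k^2a^2b^2)=2ab\cn\alpha\dn\alpha.
\end{gather*}
By the first identity, $G(\alpha)^2=S+a/c+c/a$ with a constant matrix $S$.
By the second one, for scalar $x,y$,
\[
 \det B(x,y)=\frac1{ac}\det\begin{pmatrix}
  ax-by&c(ab-xy)\\ c(1-k^2abxy)&bx-ay\end{pmatrix}=b\,H_\alpha(x,y).
\]

For \eqref{G2} we have $G(\alpha)^2=S+1/\alpha$, where
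$S=4E_{12}-4E_{34}+2E_{41}$ in terms of matrix units. The unipotent matrix
$\sqrt\alpha\,G(\alpha)$ is a polynomial in its square, so these matrices
commute too. For scalar $x,y$,
\[
 \det B(x,y)=\frac1\alpha\det\begin{pmatrix}
  x-y+\alpha^2&2\alpha(x+y-\alpha^2)\\ \alpha&x-y-\alpha^2\end{pmatrix}
 =H_\alpha(x,y).
\]

Now let $x,x_1,x_2$ be generic scalars. The first relation \eqref{QSinv}
holds with $\chi_i=B_i(x_i,x)^{-1}(x_iI,I)$, so that $X_{12}$ has the basis
$\chi_2G_1-\chi_1G_2$. This expression remains holomorphic and of rank two
at $\alpha_2=\alpha_1$, where it gives $X_{12}=X$. By Lemma \ref{l:iso} the
line $X_{12}$ lies on the quadric, and by continuity it lies in the regulus
of $X$. Hence $x_{12}$ is scalar.

Take determinants in \eqref{aff} and use \eqref{HH}. We get
$Q_{\alpha_1,\alpha_2}Q_{\alpha_1,-\alpha_2}=0$. By analyticity one of the
factors vanishes for all initial data and parameters. The second factor
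does not vanish identically at $\alpha_2=\alpha_1$, $x_{12}=x$, so it is
the first one.
\end{proof}

\section{M\"obius equations and Grassmannian Q-nets}\label{s:mob}

A multi-affine equation gives one field as a M\"obius function of each of
the others. It is this property which turns consistency into a zero
curvature representation \cite{BS02}, and we take it as the definition in
higher rank. In this section and in Section \ref{s:free}, subscripts just
number the fields.

\begin{definition}{\bf (M\"obius equation)}
An equation $X_m=F(X_1,\dots,X_{m-1})$, where $F$ is a germ of a
holomorphic map $(\G^d_r)^{m-1}\to\G^d_r$, is a M\"obius equation if $F$ is
a projective transformation in each argument when the others are fixed.
\end{definition}

\begin{theorem}\label{th:mob}{\bf (M\"obius equations are planarity
conditions)} Let $1\le r\le d-2$. For every M\"obius equation there are
projective embeddings $M_1,\dots,M_m$ of $\P^d$ into $\P^{d+(m-2)\rho}$
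such that the equation is equivalent to
\[
 X_mM_m\subset{\rm span}(X_1M_1,\dots,X_{m-1}M_{m-1}).
\]
\end{theorem}

For $m=4$ this says that four $r$-planes lie in a $(3r+2)$-plane. So a
M\"obius quad-equation describes an elementary square of a Grassmannian
Q-net whose vertices move in four fixed $d$-planes. The proof uses moving
frames, as in the theory of almost Grassmann structures \cite{AG}.

\begin{proof}
Take affine coordinates $x_1,\dots,x_m$ vanishing at the base point. They
are matrices with at least two rows and two columns. The indices $i,j,l$
run from $1$ to $m-1$, and products of forms are exterior products. The
differential of a projective transformation has the form
$dx\mapsto a\,dx\,b$. Therefore
\[
 dx_m=\sum_i\xi_i,\qquad \xi_i=a_i\,dx_i\,b_i,
\]
with invertible holomorphic matrices $a_i,b_i$. The entries of the $\xi_i$
form a coframe. Put $\omega_i=da_i\,a_i^{-1}$, $\eta_i=b_i^{-1}db_i$. Then
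\begin{equation}\label{str}
 d\xi_i=\omega_i\xi_i-\xi_i\eta_i,\qquad
 \sum_i(\omega_i\xi_i-\xi_i\eta_i)=0.
\end{equation}

{\em Step 1.} Let $R_s$ and $C_\mu$ be the spans of the entries of all
$\xi_i$ in the row $s$, resp.\ in the column $\mu$. Apply Cartan's lemma to
the entry $(s,\mu)$ of the second equation \eqref{str}. It shows that
$\omega_i^{st}$ for $t\ne s$ and $\eta_i^{\nu\mu}$ for $\nu\ne\mu$ lie in
$R_s+C_\mu$. Varying $\mu$, resp.\ $s$, we get $\omega_i^{st}\in R_s$ and
$\eta_i^{\nu\mu}\in C_\mu$.

The term $\xi_j^{s\nu}\xi_i^{t\mu}$ of the same entry shows that the
coefficient of $\xi_j^{s\nu}$ in $\omega_i^{st}$ equals the coefficient of
$\xi_i^{t\mu}$ in $\eta_j^{\nu\mu}$. So this coefficient depends neither on
$\mu$ nor on $s$. Denote it by $p_{ji}^{\nu t}$, and put
\[
 \omega'_i=\sum_j\xi_jp_{ji},\qquad \eta'_i=\sum_jp_{ij}\xi_j.
\]
The differences $\omega_i-\omega_i'$ and $\eta_i-\eta_i'$ are diagonal and
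also satisfy the second equation \eqref{str}. By Cartan's lemma,
\[
 \sigma_i^{s\mu}=(\omega_i-\omega'_i)^{ss}+(\eta_i-\eta'_i)^{\mu\mu}
 \in R_s\cap C_\mu.
\]
These spaces are independent, while
$\sigma_i^{s\mu}+\sigma_i^{t\nu}=\sigma_i^{s\nu}+\sigma_i^{t\mu}$. Hence
all $\sigma_i^{s\mu}$ vanish, and there are scalar forms $\theta_i$ with
$\omega_i=\omega_i'+\theta_iI$, $\eta_i=\eta_i'-\theta_iI$.

{\em Step 2.} Define
\begin{equation}\label{Pi}
 \Pi_{ij}=dp_{ij}+p_{ij}\omega'_j+\eta'_ip_{ij}-\sum_lp_{il}\xi_lp_{lj}.
\end{equation}
From $d\xi_i=\omega_i'\xi_i-\xi_i\eta_i'$ we compute
$d\omega'_j=\omega'_j\omega'_j-\sum_i\xi_i\Pi_{ij}$ and
$d\eta'_i=-\eta'_i\eta'_i+\sum_j\Pi_{ij}\xi_j$. Since
$d\omega_j=\omega_j\omega_j$ and $d\eta_i=-\eta_i\eta_i$, it follows that
\begin{equation}\label{dtheta}
 \sum_i\xi_i\Pi_{ij}=d\theta_j\,I,\qquad
 \sum_j\Pi_{ij}\xi_j=d\theta_i\,I.
\end{equation}
The off-diagonal entries give $\Pi_{ij}^{\nu t}\in R_s\cap C_\mu$ for all
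$s\ne t$ and $\mu\ne\nu$. So all $\Pi_{ij}$ vanish if there are at least
three rows or three columns.

{\em Step 3.} We show that they vanish for $2\times2$ matrices too. Let the
bar denote the adjugate matrix. By Step 2,
$\Pi_{ij}^{\nu t}=\sum_lc_{ijl}^{\nu t}\,\bar\xi_l^{\,\nu t}$. The left
sides in \eqref{dtheta} are scalar matrices, which means that
$c^{1t}_{ijl}=-c^{2s}_{lji}$ and $c^{\nu1}_{ijl}=-c^{\mu2}_{ilj}$ for all
$s,t,\mu,\nu$. Thus $\Pi_{ij}=\sum_lc_{ijl}\bar\xi_l$ with totally
skew-symmetric $c_{ijl}$.

Suppose that, say, $c_{123}\ne0$ on an open set. Differentiation of
\eqref{Pi} gives
\[
 d\Pi_{11}=\Pi_{11}\omega_1'-\eta_1'\Pi_{11}
 +\sum_l(p_{1l}\xi_l\Pi_{l1}-\Pi_{1l}\xi_lp_{l1}).
\]
Here $\Pi_{11}=0$. Evaluate the sum on two vectors whose only nonzero
components are $\xi_2=u$, resp.\ $\xi_3=w$. We get
\[
 \bar wu\,p_{21}+\bar uw\,p_{31}=p_{12}\,u\bar w+p_{13}\,w\bar u
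 \qquad\text{for all }u,w.
\]
Let $u,w$ be independent matrices of rank one with a common image. Then the
left side vanishes, and $u\bar w=-w\bar u$ has the same image as $u$. Hence
$p_{12}=p_{13}$. Matrices with a common kernel give $p_{21}=p_{31}$, and
then $u=w=I$ gives $p_{12}=p_{21}$. By symmetry, all $p_{ij}$ with distinct
$i,j\le3$ are equal to one matrix $p$. On vectors whose only nonzero
component is $\xi_3$, formula \eqref{Pi} now gives
$\Pi_{12}=dp+p\xi_3p=\Pi_{21}$. This contradicts
$\Pi_{12}=-\Pi_{21}=c_{123}\bar\xi_3$.

{\em Step 4.} Now $\Pi_{ij}=0$, so $\theta_i=df_i$ by \eqref{dtheta}.
Replacing $a_i,b_i$ by $e^{-f_i}a_i$, $e^{f_i}b_i$, we achieve
$\theta_i=0$. Form the block row $a=(a_i)$, the block column $b=(b_i)$, and
the block matrices $P=(b_ip_{ij}a_j)$ and
$x={\rm diag}(x_1,\dots,x_{m-1})$. Our equations become
\[
 dP=P\,dx\,P,\qquad da=a\,dx\,P,\qquad db=P\,dx\,b,\qquad dx_m=a\,dx\,b.
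\]
Their unique solution with the values $P^0,a^0,b^0,0$ at $x=0$ is
\[
 P=P^0(I-xP^0)^{-1},\quad a=a^0(I-xP^0)^{-1},\quad
 b=(I-P^0x)^{-1}b^0,\quad x_m=axb^0.
\]
Thus the equation holds if and only if the rows of $(x_m,\,a^0)$ lie in the
row space of $(xb^0,\,I-xP^0)$. The former matrix is $(x_m,I)M_m$, and the
$i$-th block row of the latter is $(x_i,I)M_i$, with constant matrices
$M_1,\dots,M_m$. These have full rank because the $a_i^0$ and $b_i^0$ are
invertible.
\end{proof}

\section{Classification of consistent systems}\label{s:class}

\begin{definition}{\bf (Type Q)}
A M\"obius quad-equation in $\G^{2r+1}_r$, $r\ge1$, is of type Q if the
images of its four embeddings $M_i$ into $\P^{4r+3}$ are pairwise disjoint.
\end{definition}

This is the case of general position. For scalar coefficients it is exactly
the nondegeneracy condition of \cite{ABS09}, see Section \ref{s:free}.

\begin{theorem}\label{th:class}{\bf (Uniqueness of $Q_S$)}
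Let $r\ge1$. Every M\"obius quad-equation of type Q is brought to the form
\eqref{QS} by projective transformations of its four fields. Six such
equations on the faces of a cube are 3D consistent if and only if
projective transformations of the eight fields bring them to a system
$Q_S$.
\end{theorem}
\begin{proof}
The equation says that $\sum\psi_vM_v=0$ for suitable bases $\psi_v$ at the
vertices $v$. For type Q this relation expresses any two bases through the
other two. Hence it can be brought to the form \eqref{nf} with invertible
$A$ and $A-I$, starting from any vertex. This proves the first statement,
with $S=A$, $\lambda_i=0$, $\lambda_j=1$. By Theorem \ref{th:cons} it
remains to show that a consistent system is of the form $Q_S$.

Let $(v,w)$ be an oriented edge of a face. If we put to zero the basis at
the other neighbor of $v$, resp.\ of $w$, in this face, the relation
becomes $\psi_w=\psi_v\pi^-$, resp.\ $\psi_w=\psi_v\pi^+$. We regard
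$\pi^\pm$ as projective maps. In the form \eqref{nf},
\begin{equation}\label{pi}
 \pi^-=I\ \text{ on all edges},\qquad
 \pi^+=A\ \text{ in direction }i,\qquad
 \pi^+=A-I\ \text{ in direction }j.
\end{equation}
The matrix \eqref{L} of the edge $(v,w)$ is regular and invertible away
from the hypersurfaces
\[
 D^\pm:\quad\det\begin{pmatrix}\psi_v\pi^\pm\\ \psi_w\end{pmatrix}=0.
\]
They are irreducible in the affine space of the pairs $(\psi_v,\psi_w)$.
The multiplicity of a determinant at a point equals the corank. Consider
the points where only the first rows $z_v,z_w$ are nonzero. We see that
$D^\pm$ determines the set
\[
 \Sigma^\pm=\{(z_v,z_w):\ z_v\pi^\pm\text{ and }z_w
 \text{ are linearly dependent}\},
\]
and therefore determines $\pi^\pm$. In particular, $D^+=D^-$ if and only if
$A$ is scalar.

Consider the limit of $L$, up to a factor, at a generic point of $D^\pm$.
On $D^-$ the matrix $L$ has a simple pole, and the limit has rank $1$. If
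$D^+\ne D^-$, then on $D^+$ the limit has rank $2\rho-1>1$. Its left kernel
is spanned by $z(A-I)$, where $z$ is the point of $X_v$ with
$z\pi^+\in X_w$.

{\em Step 1: adjacent faces have the same pair $\{\pi^-,\pi^+\}$.}
By Theorem \ref{th:2D}, the fields at any vertex of the cube and at its
three neighbors can serve as free initial data. So any face can be taken as
the bottom one, with the vertices $0,1,2,12$. Let $L_{v,w}$ be the matrix
of the side face over the edge $(v,w)$. Consistency means that, up to a
scalar factor,
\begin{equation}\label{zc}
 L_{0,1}L_{1,12}=L_{0,2}L_{2,12}
\end{equation}
on the space of solutions of the linear relation of the bottom face. Any
two of the four bases are linear coordinates on this space.

Let $\pi$ be one of the two maps of the side face over $(v,w)$. By
\eqref{zc}, its hypersurface must also be singular for the matrix of
another edge. The set $\Sigma$ of any edge contains the subspaces $z_u=0$
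for both endpoints $u$. Hence the set $\Sigma$ of $\pi$ contains $z_u=0$
for some vertex $u\ne v,w$ of the bottom face. This says that $\pi$ is one
of the maps $\pi^\pm$ of the bottom face. By symmetry the two pairs
coincide. In particular, $A$ is scalar either on all faces or on none.

{\em Step 2: the order in the pair is the same.}
We may assume that $A$ is not scalar and that the bottom face has the form
\eqref{nf}. Suppose that the side face over $(0,1)$ has $\pi^+=I$. Consider
the hypersurface on which $c\psi+c'\psi_1=0$ for some nonzero row vector
$(c,c')$. Its set $\Sigma$ does not contain $z_{12}=0$. So $L_{1,12}$ and
$L_{2,12}$ are regular and invertible at its generic point. By \eqref{zc}
the limits of $L_{0,1}$ and $L_{0,2}$ have the same rank $2\rho-1$ and the
same left kernel.

These kernels are the images, under two constant invertible matrices, of
the points $c\psi\in X\cap X_1$ and $(c'-c)\psi=c'\psi_2\in X\cap X_2$. For
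$\rho\ge2$ these two points form a generic pair, which is a contradiction.

{\em Step 3: the normal form.}
Each oriented edge now carries well defined maps $\pi^\pm$. Orient the
edges positively. By \eqref{pi} the maps $\pi^-$ commute around every face.
Hence projective transformations of the eight fields make all of them equal
to $I$, and then every face has the form \eqref{nf}. By \eqref{pi} the map
$\pi^+$ depends only on the direction of the edge.

Suppose that the matrices $A$ are not scalar, and let $S$ represent $\pi^+$
in direction $1$. By \eqref{pi}, the map $\pi^+$ in direction $i$ is
represented by some $S-\lambda_i$. On a face with directions $i,j$ the
matrices $A$ and $A-I$ are proportional to $S-\lambda_i$ and $S-\lambda_j$.
Hence $\lambda_i\ne\lambda_j$ and $A=(S-\lambda_i)/(\lambda_j-\lambda_i)$,
as required.

Suppose that all $A$ are scalar. Restriction to scalar matrices gives a
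consistent system of six cross-ratio equations, with the biquadratics
$(x_v-x_w)^2$. By the main theorem of \cite{ABS09}, a consistent system of
multi-affine equations with nondegenerate biquadratics is brought to one of
the systems $Q_1$--$Q_4$ by M\"obius transformations of the eight fields.
Only $Q_1|_{\delta=0}$ has biquadratics which are squares. They are again
$(x_v-x_w)^2$, so the eight transformations coincide and do not change the
cross-ratios. Thus the six numbers $A$ are those of Example \ref{ex:1} with
$\delta=0$.
\end{proof}

\section{Noncommutative equations with scalar coefficients}\label{s:free}

Finally we show that matrix coefficients cannot be avoided in Theorem
\ref{th:Q4}. Here the M\"obius property is not assumed. Let $\F$ be the
free skew field over $\C$ generated by $x_1,\dots,x_{m-1}$. Its elements
are rational expressions in noncommuting variables, two expressions being
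equal if they agree on matrices of all sizes \cite{Cohn,KVV}.

\begin{definition}{\bf (Rational noncommutative equation)}
An equation $x_m=F$ with $F\in\F$ is a rational noncommutative equation if
each of $x_1,\dots,x_m$ is a rational expression in the others.
\end{definition}

This includes all equations which can be brought to the form $px_i=q$ for
each $i$, with rational expressions $p\ne0$ and $q$ in the other fields.

\begin{theorem}\label{th:free}{\bf (Rational equations are planarity
conditions)} For every rational noncommutative equation there are
$p_i,q_i\in\C^m$ such that the vectors $v_i=x_iq_i+p_i$ satisfy
$\sum a_iv_i=0$ with nonzero $a_i\in\F$. This relation determines $F$.
Moreover, $F$ is defined for generic scalar fields, and for them the
equation reads $\det(v_1,\dots,v_m)=0$.
\end{theorem}

We need a version of the Rosenlicht--Sweedler theorem on units
\cite{Sweedler}.

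\begin{lemma}\label{l:units}{\bf (Separation of variables)}
Let $K=\C(y_1,\dots,y_{m-1})$ be a commutative field of rational functions.
If $uv=1$ in $\F\otimes_\C K$, then $v=a\otimes g$ with $a\in\F$, $g\in K$.
\end{lemma}
\begin{proof}
Clearing denominators we get $UV=f$ with $U,V\in\F[y]$ and $0\ne f\in\C[y]$.
At each complex zero of $f$, either $U$ or $V$ vanishes. Expand $U$ and $V$
in a basis of $\F$ over $\C$. We see that an irreducible factor of $f$
divides $U$ or $V$. After all factors are cancelled, $UV=1$, so that $U$
and $V$ have degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
A count of dimensions on matrices shows that $\F$ cannot be generated by
fewer than $m-1$ elements. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $T$ be a nonempty proper subset of $\{1,\dots,m\}$. If
$a_i\ne0$ and the vector $(a_ix_i,a_i)_{i\in T}$ lies in $\F\otimes U$ for
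a subspace $U\subset\C^{2|T|}$, then $\dim U\ge|T|+1$.
\end{itemize}
Indeed, the $x_i$ with $i\in T$ are expressed through $\dim U-1$ left
ratios of the coordinates of this vector. Together with $m-1-|T|$ further
fields, these ratios generate $\F$.

We use two standard facts. First, there are derivations
$\partial_i:\F\to\F\otimes\F$ with $\partial_ix_j=\delta_{ij}\,1\otimes1$
for $i,j<m$ \cite{KVV}. Second, let $\Gamma$ be the free group on
$z_1,\dots,z_{m-1}$, with a bi-invariant order such that $z_j>1$. In the
skew field $K((\Gamma))$ of series with well-ordered support, the $z_j$
generate a free skew field over $K$ \cite{Lewin}. Hence
$x_j\mapsto y_j+z_j$ defines an embedding of $\F^{\rm op}$ into
$K((\Gamma))$. Replacing $x_m$ by $x_m^{-1}$ if necessary, we may assume
that the image of $x_m$ has no terms below $1\in\Gamma$. Let $y_m\in K$ be
its constant term.

Put $R=\F\otimes\F^{\rm op}$. By the Leibniz rule there are
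$c_j,c_{ij}\in R$ such that every derivation $D:\F\to\F\otimes\F$ satisfies
\[
 Dx_m=\sum_{j<m}c_j\,Dx_j,\qquad Dx_i=\sum_{j\ne i}c_{ij}\,Dx_j\quad(i<m).
\]
The choice $D=\partial_i$ gives $c_{im}c_i=1$. The choice
$Dx=x\otimes1-1\otimes x$ gives, with $c_m=-1$,
\[
 \sum_{i=1}^mc_i\,(x_i\otimes1-1\otimes x_i)=0.
\]
Map $R$ to the series over $\Gamma$ with coefficients in $\F\otimes K$. The
latter ring has no zero divisors, so leading coefficients multiply. By
Lemma \ref{l:units} the leading coefficient of $c_i$ is $a_i\otimes g_i$.
The lowest term of the last identity therefore reads
\begin{equation}\label{sep}
 \sum_{i\in T}a_i\,g_i(y)\,(x_i-y_i)=0,\qquad a_i\ne0,\quad g_i\ne0,
\end{equation}
for some nonempty set $T$.

Let $W\subset\C^{2|T|}$ be spanned by the values of
$(g_i,-g_iy_i)_{i\in T}$ at complex points. At least $|T|-1$ of these $y_i$
are algebraically independent, so $\dim W\ge|T|$. By \eqref{sep} the vector
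$(a_ix_i,a_i)_{i\in T}$ lies in $\F\otimes W^\perp$, and
$\dim W^\perp\le|T|$. Now $(*)$ forces $T=\{1,\dots,m\}$ and $\dim W=m$.
Let $q_i,p_i\in W^*\cong\C^m$ be the restrictions of the coordinate
functions. They span $\C^m$, and $\sum a_iv_i=0$. If $x_m$ was inverted, we
now return to it; this exchanges $p_m$ and $q_m$ and changes $a_m$.

Put $\ell_i={\rm span}(p_i,q_i)$. Let $T$ be a nonempty proper subset and
$e=\dim\sum_{i\in T}\ell_i$. Modulo this sum, our relation imposes $m-e$
independent linear conditions on $(a_ix_i,a_i)_{i\notin T}$. By $(*)$,
$2(m-|T|)-(m-e)\ge m-|T|+1$, that is, $e\ge|T|+1$. By Rado's theorem
\cite{Rado}, subspaces have linearly independent representatives if any $s$
of them span a space of dimension at least $s$. We apply it to
$\ell_1,\dots,\ell_{m-1},\C q_m$. It shows that the matrix $V$ with the
rows $v_1,\dots,v_{m-1},q_m$ is invertible for generic scalar fields. So it
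is invertible over $\F$, and $x_m$ is the last entry of $-p_mV^{-1}$. This
proves the remaining statements.
\end{proof}

\begin{theorem}\label{th:nogo}{\bf (The list Q with scalar coefficients)}
No rational noncommutative equation turns into $Q_2$, $Q_3|_{\delta\ne0}$
or $Q_4$ for scalar fields. A 3D consistent system of rational
noncommutative quad-equations, whose scalar reductions have nondegenerate
biquadratics, is brought by complex M\"obius transformations of the eight
fields to the system of Example \ref{ex:1} or Example \ref{ex:2}.
\end{theorem}
\begin{proof}
By Theorem \ref{th:free}, the polynomial of the scalar equation is
proportional to $\det(v_1,v_2,v_3,v_4)$. By the Pl\"ucker relation, its
biquadratic in $x_1,x_2$ is
\begin{equation}\label{split}
 \pm\det(v_1,v_2,p_3,q_3)\,\det(v_1,v_2,p_4,q_4).
\end{equation}
(On such factorizations for determinantal polynomials see \cite{AV}.) So
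the discriminant of the biquadratic with respect to $x_2$ is the square of
a polynomial. But the discriminants of \eqref{H4} and \eqref{H2} are
$4(1-x^2)(1-k^2x^2)$ and $16x$. This proves the first statement.

A biquadratic is nondegenerate if its curve in $\P^1\times\P^1$ has no
horizontal or vertical component. For \eqref{split} this means that each of
the lines $\ell_1,\ell_2\subset\P^3$ is skew to $\ell_3$ and $\ell_4$. So
all four edges are nondegenerate if and only if the four lines are pairwise
skew. On $2\times2$ matrices we thus have a consistent system of type Q,
and Theorem \ref{th:class} applies. All maps $\pi^\pm$ in its proof are
tensor products of a complex $2\times2$ matrix with $I$. Hence so are the
transformations of the fields, the matrix $S=S_0\otimes I$, and the roots
$G_i$, chosen as polynomials in $S$. If $S_0$ has a double eigenvalue, we
arrive at Example \ref{ex:1}. Otherwise we arrive at Example \ref{ex:2}.
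\end{proof}

\end{document}
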